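\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{tikz}
\swapnumbers

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Coro}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}

\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\tw}{\operatorname{tw}}

\begin{document}

\title{Manifolds with many high distance Heegaard splittings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jesse Johnson asked whether a three-manifold can have two distinct Heegaard splittings that both have Hempel distance greater than three, and whether an alternate to a high distance splitting must be accompanied by an incompressible surface. We answer both questions. For all $k$ and $d$, we construct closed, non-Haken, hyperbolic three-manifolds with $k$ pairwise non-homeomorphic Heegaard splittings of the same genus, each of distance at least $d$. For all $g,h \geq 5$, we obtain such a manifold with splittings of genus $g$ and $h$ whose distances are at least $h-2$ and $g-2$. Thus both splittings come within a factor of about two of the Scharlemann-Tomova bound at the same time.
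\end{abstract}

\maketitle

Every closed, connected, orientable three-manifold $M$ can be cut into two handlebodies along an embedded surface $\Sigma$. The decomposition is called a \textit{Heegaard splitting} and $\Sigma$ is a \textit{Heegaard surface}. Hempel~\cite{Hempel} assigned to each splitting a \textit{distance} $d(\Sigma)$, which records how far apart the disks of the two handlebodies lie in the curve complex of $\Sigma$.

High distance makes a splitting rigid. By a theorem of Hartshorn~\cite{Hartshorn}, a manifold that contains an incompressible surface of genus $h$ has no splitting of distance greater than $2h$. By a theorem of Scharlemann-Tomova~\cite{ST}, if $\Sigma'$ is a Heegaard surface of genus $h$ and $d(\Sigma) > 2h$ then $\Sigma'$ is isotopic to $\Sigma$ or to a stabilization of $\Sigma$. Johnson~\cite{Johnson} showed that the genus cannot be dropped from the latter statement, by constructing splittings of arbitrarily high distance that have unstabilized alternates. His alternates, however, all have distance two. This left open the possibility that high distance splittings are canonical, in the sense that a manifold has at most one splitting whose distance exceeds some universal constant. Berge and Scharlemann~\cite{BS, Scharlemann} found pairs of genus two splittings that both have distance three, and Johnson asked whether a pair can ever do better than three. We show that there is no universal constant.

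\begin{Thm}
\label{thm:pairs}
For all integers $g, h \geq 5$, there is a closed, orientable, non-Haken, hyperbolic three-manifold with non-isotopic Heegaard surfaces $\Sigma$ and $\Sigma'$, of genus $g$ and $h$ respectively, such that $d(\Sigma) \geq h - 2$ and $d(\Sigma') \geq g - 2$.
\end{Thm}

The Scharlemann-Tomova bound gives $d(\Sigma) \leq 2h$ and $d(\Sigma') \leq 2g$, so both distances have the largest possible order of growth. Johnson built his alternate Heegaard surfaces out of incompressible pieces, and he also asked whether a manifold with such an alternate has to contain an incompressible surface. The manifolds in Theorem~\ref{thm:pairs} contain none, of any genus.

The same construction produces any number of splittings. Theorem~\ref{thm:pairs} is the case $k = 2$, $w_1 = h$, $w_2 = g$ of the following.

\begin{Thm}
\label{thm:many}
Let $k \geq 2$ and $w_1,\ldots,w_k \geq 5$ be integers. There are infinitely many closed, orientable, non-Haken, hyperbolic three-manifolds $M$ with Heegaard surfaces $\Sigma_1,\ldots,\Sigma_k$ such that $\Sigma_i$ has genus $\sum_{j \neq i} w_j$ and distance at least $w_i - 2$, and no homeomorphism of $M$ takes $\Sigma_i$ to $\Sigma_j$ for $i \neq j$.
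\end{Thm}

In particular, for every $d \geq 3$ there is a non-Haken manifold with $k$ distinct splittings of genus $(k-1)(d+2)$, all of distance at least $d$.

Li proved that a non-Haken manifold has finitely many irreducible splittings~\cite{LiFinite}, and Schleimer proved that in any manifold the splittings of distance at least three have bounded genus~\cite{Schleimer}. Taking $g$ much larger than $h$ shows that in neither result can the genus of the splittings be bounded in terms of the Heegaard genus alone.

\begin{Coro}
\label{coro:genus}
For all $h \geq 5$ and $g > 2h$, there is a closed, non-Haken, hyperbolic three-manifold of Heegaard genus $h$ with a genus $g$ splitting of distance at least $h-2$.
\end{Coro}

Section~\ref{sect:intuition} describes the idea of the construction and its sources, and Section~\ref{sect:definitions} collects what we need about annular projections. In Section~\ref{sect:construction} we build a family of manifolds, each with $k$ Heegaard surfaces, from a diagram in the plane. We estimate the distances of these surfaces in Section~\ref{sect:twisting}, assuming a condition on their disk sets that is shown in Section~\ref{sect:meridians} to hold for most members of the family. In Section~\ref{sect:flat} we put incompressible surfaces in a normal form, and in Section~\ref{sect:incompressible} we show that every surface in this form compresses. Section~\ref{sect:choosing} tells the splittings apart and completes the proofs.

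Some questions remain. We do not know whether the factor of two between Theorem~\ref{thm:pairs} and the Scharlemann-Tomova bound can be removed. We also do not classify the Heegaard splittings of our examples, and when the $w_i$ are all equal we do not determine the Heegaard genus.

\section{Background and intuition}
\label{sect:intuition}

A manifold with a high distance splitting is usually pictured as long and thin, with the Heegaard surface as a cross section and any alternate surface running the long way. In this picture it is hard to see how each of two surfaces could run the long way with respect to the other. The picture suggests too much. Distance does not require a great deal of length. It requires only that, as the Heegaard surface sweeps through the manifold, curves are repeatedly spread over the whole surface, and a single branch point that travels from one end of the surface to the other can accomplish this.

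Consider a knot diagram made from two zigzags, one running up and down $n$ times and the other running left and right $m$ times. A vertical line meets the diagram in about $m$ points. As the line moves to the right, one of these points travels up and down past the others $n$ times. If the knot is highly twisted around every region of the diagram, the corresponding bridge sphere should have distance proportional to $n$. For the same reason, a horizontal line should give a bridge sphere with about $n$ punctures and distance proportional to $m$. We carry this out in the double branched cover, with $k$ zigzags in place of two.

The manifolds are obtained by surgery on a link whose components lie on level surfaces of all $k$ splittings. Scharlemann~\cite{Scharlemann} likewise described Berge's distance three pairs by generic surgery on a link, and Johnson-Moriah~\cite{JM} computed the distances of the horizontal bridge spheres of highly twisted plats. Our description of a manifold by circle fibers over a polyhedron is an instance of a Turaev shadow (see~\cite{CT}). The plan for excluding incompressible surfaces is due to Agol~\cite{Agol}: twist along the curves of a sequence of pants decompositions, use a theorem of Hatcher~\cite{Hatcher} to move a surface off these curves, and then cut the surface into pairs of pants that can be slid around. Non-Haken manifolds with one high distance splitting were first constructed by Li~\cite{LiSmall}.

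Two difficulties are particular to our setting. First, the twists that raise the distance of one splitting also change the handlebodies of the others, so we cannot fix the handlebodies and then twist. We instead prove an estimate that is uniform over all handlebodies, and choose the twists at random. Second, an incompressible surface need not be symmetric with respect to the branched cover. The diagram is arranged so that the zigzags force this symmetry.

\section{Distance and annular projection}
\label{sect:definitions}

Let $\Sigma$ be a closed, orientable surface of genus at least two. A \textit{curve} is an isotopy class of essential simple loops, and two curves \textit{cross} if their geometric intersection number $i(\cdot,\cdot)$ is positive. The curves are the vertices of the \textit{curve complex}, in which curves that do not cross are joined by an edge. A \textit{meridian} of a handlebody bounded by $\Sigma$ is a curve that bounds a disk in the handlebody.

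\begin{Def}
The \textit{distance} $d(\Sigma)$ of a Heegaard surface is the least length of a path in the curve complex from a meridian of one handlebody to a meridian of the other. We write $\iota(\Sigma)$ for the least intersection number of two such meridians.
\end{Def}

If $d(\Sigma) \geq 3$ then the ambient manifold is irreducible, atoroidal and not Seifert fibered~\cite{Hempel}, so it is hyperbolic by Perelman's geometrization theorem. Incompressible closed surfaces will always be connected, two-sided and of positive genus. An irreducible manifold without such a surface is \textit{non-Haken}.

Given a curve $a$ and multicurves $\gamma, \delta$ that cross $a$, let $d_a(\gamma,\delta)$ be the diameter of the union of their projections to the arc complex of the annular cover of $a$, as in~\cite[Section 2.4]{MM}. This satisfies the triangle inequality.

\begin{Lem}
\label{lem:annular}
There is a constant $\kappa \geq 1$ such that the following hold whenever $\gamma$ and $\delta$ cross $a$.
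\begin{enumerate}
\item If $\gamma$ and $\delta$ are disjoint then $d_a(\gamma,\delta) \leq \kappa$. In general, $d_a(\gamma,\delta)$ is bounded above in terms of $i(\gamma,\delta)$.
\item Let $\phi$ be a product of powers of Dehn twists about distinct, disjoint curves, with exponent $e$ on $a$. Then $\phi$ preserves $d_a$, and $d_a(\gamma,\phi\gamma)$ differs from $|e|$ by at most $\kappa$.
\item If $\gamma$ and $\delta$ are curves and $d_a(\gamma,\delta) > \kappa$ then $\gamma$ crosses $\delta$ and $d_\delta(\gamma,a) \leq \kappa$.
\item If $\gamma$ is a curve and $d_a(\gamma,\delta) > \kappa$ then, in the surface obtained by cutting $\Sigma$ along $\delta$, every arc of $a$ is isotopic to an arc of $\gamma$.
\end{enumerate}
\end{Lem}

\begin{proof}
The first two statements are standard~\cite{MM}, and the third is Behrstock's inequality~\cite{Behrstock}. For the fourth, make all the curves geodesic. Let $\tilde a$ be a lift of $a$ to the hyperbolic plane, with primitive covering translation $t$. If $d_a(\gamma,\delta)$ is large then some lift $\tilde\gamma$ crosses both $\tilde\delta$ and $t\tilde\delta$, where $\tilde\delta$ is a lift of a component of $\delta$ that crosses $\tilde a$. Between $\tilde\delta$ and $t\tilde\delta$, each of $\tilde\gamma$ and $\tilde a$ crosses exactly those lifts of $\delta$ that separate $\tilde\delta$ from $t\tilde\delta$. Thus every arc of $a$ is homotopic, and hence isotopic, to an arc of $\gamma$.
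\end{proof}

\section{Constructing the Heegaard splittings}
\label{sect:construction}

Fix $k$ and $w_1,\ldots,w_k$ as in Theorem~\ref{thm:many}. Draw $k$ lines in the plane, none horizontal, no two parallel and no three through a point. Add a horizontal line $\ell_0$ below all their crossings, and number the $k$ lines in the order in which they meet $\ell_0$ from left to right. Replace the $i$th line by $2w_i$ parallel lines, and call the strip that they span the $i$th \textit{band}. Make the bands so thin that no three overlap and any two overlap only above $\ell_0$. Let $D_0$ be a round disk with all the crossings in its interior, and let $D$ be a larger concentric disk. The lines meet $D_0$ in \textit{chords}. Two chords cross once unless they belong to the same band.

Going along $\partial D_0$, join the chord ends below $\ell_0$ in consecutive pairs by disjoint arcs in the interior of $D \setminus D_0$. Join the remaining ends in consecutive pairs as well, starting with the left end of $\ell_0$ and finishing with its right end. We call the new arcs \textit{caps}. The union $\Gamma$ of the chords and caps is a connected link diagram, shown in Figure~\ref{fig:diagram}. An \textit{edge} of $\Gamma$ runs from one crossing to the next.

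\begin{figure}[htb]
\begin{center}
\begin{tikzpicture}[scale=0.6]
\foreach \x in {1,2,3,4} {
  \draw[thick] (\x,0) -- (\x+6,6);
  \draw[thick] (\x+6,0) -- (\x,6);
}
\draw[thick] (0.5,0.75) -- (10.5,0.75);
\foreach \x in {1,3,7,9} {\draw[thick] (\x,0) arc (180:360:0.5);}
\foreach \x in {2,8} {\draw[thick] (\x,6) arc (180:0:0.5);}
\draw[thick] (4,6) .. controls (4,7) and (7,7) .. (7,6);
\draw[thick] (0.5,0.75) .. controls (-1,0.75) and (-0.5,7.2) .. (1,6);
\draw[thick] (10.5,0.75) .. controls (12,0.75) and (11.5,7.2) .. (10,6);
\draw[dashed] (1.5,-1.3) -- (1.5,0) -- (7.5,6) -- (7.5,7.3);
\node at (5.5,0.25) {$\ell_0$};
\node at (0.9,-1.1) {$\sigma_1$};
\end{tikzpicture}
\caption{The diagram $\Gamma$ for two bands, drawn with only four chords in each. The dashed arc runs along a column.}
\label{fig:diagram}
\end{center}
\end{figure}

The region of $D \setminus \Gamma$ that contains $\partial D$ is the \textit{outer region}. The others are disks, called \textit{inner regions}. A region is \textit{even} or \textit{odd} according to the number of times that an arc from it to $\partial D$ crosses $\Gamma$.

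Let $\ell_1,\ldots,\ell_n$ be the chords of the $i$th band from left to right, so $n = 2w_i$. For $1 \leq c \leq n-1$, the chords $\ell_c$ and $\ell_{c+1}$ are joined by exactly one cap, which is at the bottom when $c$ is odd and at the top when $c$ is even. The inner regions between these chords form the $c$th \textit{column} of the band. The column is crossed by
$$m = 1 + 2\sum_{j \neq i} w_j$$
chords, its \textit{rungs}, no two of which meet in the column. Starting from the cap, it consists of an odd bigon followed by $m-1$ squares. Let $\sigma_c$ be a properly embedded arc in $D$ that runs along the column, crossing the cap and each rung once.

\begin{Lem}
\label{lem:even}
Every even inner region is a square in some column.
\end{Lem}

\begin{proof}
An inner region that is in no column lies above $\ell_0$ and outside the bands. It can be reached from the outer region by crossing $\ell_0$ once and then crossing entire bands, so it is odd. The bigons in the columns are also odd.
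\end{proof}

View $S^3$ as $D \times S^1$ with each circle over $\partial D$ collapsed to a point. Let $K$ be any link with diagram $\Gamma$, drawn close to the page $D \times \{0\}$. Let $M_0$ be the double cover of $S^3$ branched over $K$, and let $\pi : M_0 \to D$ be the projection. A \textit{fiber} is a component of the preimage of a point of $\operatorname{int} D \setminus \Gamma$. There is one fiber over each point of an odd region and there are two over each point of an even region. Accordingly, we say that an odd region has one \textit{sheet} and an even region has two, each sheet being a copy of the region. The part of $M_0$ over an inner sheet is a product of the sheet with a circle. Since $K$ does not link $\partial D$, the part over each outer sheet is a solid torus in which the fibers bound disks. The preimage of a short arc across an edge of $\Gamma$ is a pair of pants.

Choose a point $x_R$ in each inner region $R$, such that $\sigma_c$ passes through $x_R$ whenever $R$ is in the corresponding column. Let $L \subset M_0$ be the link of all fibers over these points. Each component $\lambda$ of $L$ has a meridian $\mu$ and a longitude $f$ given by a nearby fiber, oriented so that $\mu \cdot f = 1$.

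\begin{Def}
Given a positive integer \textit{coefficient} $q(\lambda)$ for each component of $L$, let $M$ be the result of surgery on $L$ along the slopes $\mu + q(\lambda) f$.
\end{Def}

Each surgery slope meets the fiber once, so $M$ also has a projection $\pi$ to $D$ with all the local structure described above. We write $L$ for the cores of the surgery in $M$ as well.

A \textit{sweep} is an isotopy that moves a properly embedded arc in $D$ steadily to one side, keeping it transverse to the chords and caps. The arc may pass over crossings. The link $K$ is a braid over the swept region, so the preimage of this region in $M_0$ is a product whose levels are the preimages of the arcs. Every component of $L$ in the product lies on a level, with surface framing $f$. Hence the preimage in $M$ is also a product. The identification of its ends is changed by inserting the $q(\lambda)$th power of a Dehn twist at each component $\lambda$, and all these twists have the same handedness.

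To find sweeps, we use the following classical observation, which goes back to Steinitz.

\begin{Lem}
\label{lem:triangle}
Let $\Delta$ be a disk bounded by two arcs $\sigma$ and $\sigma'$. Suppose that $\Delta$ contains finitely many arcs from $\sigma$ to $\sigma'$, in general position, any two of which cross at most once. If there is a crossing then two of the arcs form a triangle with $\sigma$ whose interior misses all the arcs. Thus $\sigma$ can be pushed over the crossings in $\Delta$ one at a time until none is left.
\end{Lem}

\begin{proof}
Consider the pairs $(\alpha,\beta)$ such that $\beta$ is the first arc crossed by $\alpha$, starting from $\sigma$. Each pair forms a triangle with $\sigma$, and we choose one whose triangle contains no other. Suppose the first arc $\beta'$ crossed by $\beta$ is not $\alpha$. Then $\beta'$ enters the triangle through its side on $\beta$ and cannot meet that side again or the side on $\alpha$. So it ends on $\sigma$, and $(\beta,\beta')$ gives a smaller triangle. Hence no arc crosses the sides on $\alpha$ and $\beta$, and the triangle is empty.
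\end{proof}

\begin{Lem}
\label{lem:heegaard}
The surfaces $\pi^{-1}(\sigma_c)$ for the columns of the $i$th band are isotopic to a single Heegaard surface $\Sigma_i \subset M$ of genus $\sum_{j \neq i} w_j$.
\end{Lem}

\begin{proof}
There is a sweep from $\sigma_c$ to $\sigma_{c+1}$ in which the point on the cap travels along $\ell_{c+1}$ to the next cap. In the same way, we can sweep $\sigma_1$ over $\ell_1$ to an arc just left of the band. To the left of this arc, every chord runs from the arc to $\partial D_0$, so Lemma~\ref{lem:triangle} lets us sweep over all the crossings on the left. What remains of $\Gamma$ on that side is a union of disjoint arcs, each cutting off a bigon. Sweep a little further, so that these bigons contain none of the points $x_R$. The part of $K$ over the remaining disk is a trivial tangle, and its double branched cover is a handlebody that misses $L$. Thus the left side of $\pi^{-1}(\sigma_c)$ in $M$ is a handlebody, and similarly so is the right side. The surface is a double cover of a sphere with $m+1$ branch points, so its genus is $(m-1)/2$.
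\end{proof}

\section{Twisting along a band}
\label{sect:twisting}

In this section and the next, we fix a band with $n = 2w$ chords and $m$ rungs. Use the product structure in $M_0$ to identify all the surfaces $\pi^{-1}(\sigma_c)$ with one surface $\Sigma$, of genus $g = (m-1)/2$. Let $A_c$ be the set of curves represented by the essential fibers in $\pi^{-1}(\sigma_c)$. Let $y_c \in A_c$ be the curve represented by a fiber over the square next to the bigon.

\begin{Lem}
\label{lem:columns}
Each $A_c$ is a pants decomposition of $\Sigma$. If $c' = c \pm 1$ then
\begin{enumerate}
\item $y_c$ crosses every curve of $A_{c'}$,
\item the curves of $A_c \cup A_{c'}$ span $H_1(\Sigma;\mathbf{Q})$, and
\item for each separating $t \in A_{c'}$, the curves $t$ and $y_c$ lie in a four-holed sphere whose boundary curves are non-separating in $\Sigma$.
\end{enumerate}
\end{Lem}

\begin{proof}
Consider the sphere over $\sigma_c$ in $S^3$. Label the branch point on the cap by $*$, and label the others $1,\ldots,m$ starting from the cap. An annulus between consecutive essential fibers contains one branch point and lifts to a pair of pants, while the two end disks contain two branch points each and lift to annuli. So $A_c$ is a pants decomposition. A loop around an odd number of branch points lifts to one separating loop. A loop around an even number lifts to two non-separating loops, which are parallel when there are just two branch points on one side.

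Between $\sigma_c$ and $\sigma_{c'}$, the diagram is a tree consisting of the rungs and one arc that crosses each of them once. After a fiber preserving homeomorphism, we may therefore assume that the rung strands of $K$ lie in one page and the remaining strand lies in the opposite page. Then $*,1,\ldots,m$ lie in cyclic order on a great circle, and all our curves are lifts of round circles that enclose intervals. Those of $A_c$ come from the intervals $[j,m]$ and those of $A_{c'}$ from the intervals $[1,j]$, for $2 \leq j \leq m-1$. The curve $y_c$ is the preimage of the arc from $*$ to $1$.

Each circle around $[1,j]$ meets this arc once, essentially, which gives (1). The lifts of $[1,2r]$ and $[2s,m]$ have odd intersection number exactly when $s \leq r$. So for $1 \leq r,s \leq g$ we get $2g$ curves whose intersection matrix is non-singular, which gives (2). Finally, a separating $t$ comes from $[1,j]$ with $j$ odd. The annulus between the circles around $[2,j]$ and $[j+1,m]$ contains just the branch points $*$ and $1$. Its preimage is the four-holed sphere required in (3).
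\end{proof}

Let $\phi_c$ be the product of the twists produced by the surgery in the $c$th column. Its exponent $e(a)$ on $a \in A_c$ is the sum of the coefficients of the one or two components of $L$ that represent $a$. Let $V$ and $W$ be the handlebodies in $M$ just left of $\sigma_1$ and just right of $\sigma_{n-1}$. As handlebodies bounded by $\Sigma$, they depend only on the coefficients outside the columns of the band.

We follow a curve $\gamma$ on the Heegaard surface through the band by setting $\gamma^0 = \gamma$ and $\gamma^c = \phi_c(\gamma^{c-1})$. It is a \textit{left meridian} if $\gamma^0$ is a meridian of $V$, and a \textit{right meridian} if $\gamma^{n-1}$ is a meridian of $W$. The distance of the splitting is the distance from the left meridians to the right meridians.

Fix a curve $\nu$ that crosses every curve in $A_1 \cup \cdots \cup A_{n-1}$, and write $\tw_a(\gamma) = d_a(\gamma,\nu)$. Choose an integer $B \geq \kappa$ such that $\tw_a(b) \leq B$ for all crossing curves $a$, $b$ in this union. Note that $B$ does not depend on the coefficients.

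\begin{Def}
A curve $\gamma$ is \textit{wound} about $a$ if it crosses $a$ and $\tw_a(\gamma) > 3B$. It is \textit{early at $c$} if $\gamma^c$ is wound about some curve of $A_c$, and \textit{late at $c$} if $\gamma^{c-1}$ is wound about some curve of $A_c$.
\end{Def}

Reversing the direction of the band interchanges early and late, so the next Lemma has a mirror image for late curves.

\begin{Lem}
\label{lem:early}
Assume that every coefficient is greater than $7B$, and let $\gamma$ be early at $c$.
\begin{enumerate}
\item If $c + 1 \leq n-1$ then $\gamma^c$ crosses $y = y_{c+1}$, with $\tw_y(\gamma^c) \leq 2B$ and $\tw_y(\gamma^{c+1}) \geq e(y) - 3B > 4B$. In particular, $\gamma$ is early at $c+1$.
\item If $c + 2 \leq n-1$ then every curve $\delta$ that does not cross $\gamma$ is early at $c+2$ and is not late at $c+2$.
\end{enumerate}
\end{Lem}

\begin{proof}
Suppose $\gamma^c$ is wound about $a \in A_c$, and $b \in A_{c+1}$ crosses $a$. Then $d_a(\gamma^c,b) > 2B$. By Lemma~\ref{lem:annular}(3), $\gamma^c$ crosses $b$ and $d_b(\gamma^c,a) \leq \kappa$. Together with Lemma~\ref{lem:annular}(2), this gives
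$$\tw_b(\gamma^c) \leq 2B, \qquad \tw_b(\gamma^{c+1}) \geq e(b) - 3B > 4B.$$
Since $y$ crosses every curve of $A_c$, we can take $b = y$, which proves (1).

Now $\gamma^{c+1}$ is wound about $y$, and $y$ crosses every $b \in A_{c+2}$. By the same argument, $\gamma^{c+1}$ crosses every such $b$, with $\tw_b(\gamma^{c+1}) \leq 2B$ and $\tw_b(\gamma^{c+2}) > 4B$. By Lemma~\ref{lem:annular}(1), the first inequality shows that $\delta$ is not late at $c+2$. The second shows that $\delta$ is early at $c+2$, provided that $\delta^{c+2}$ crosses some curve of $A_{c+2}$. If it does not then $\delta^{c+1} = \delta^{c+2}$ belongs to the pants decomposition $A_{c+2}$. In that case it crosses $y$ and $\tw_y(\delta^{c+1}) \leq B$. This is impossible, since $\delta^{c+1}$ is disjoint from $\gamma^{c+1}$ and $\tw_y(\gamma^{c+1}) > 4B$.
\end{proof}

\begin{Def}
The coefficients are \textit{good} for the band if they are all greater than $7B$, every left meridian is early at $3$, and every right meridian is late at $n-3$.
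\end{Def}

\begin{Coro}
\label{coro:distance}
If the coefficients are good for the band then its Heegaard surface has distance at least $w-2$. Moreover, $\iota$ of this surface is bounded below by a function of $e(y_5)$ that tends to infinity and does not depend on the other coefficients.
\end{Coro}

\begin{proof}
Suppose $\gamma_0,\ldots,\gamma_r$ is a path from a left meridian to a right meridian with $r = w-3$, where we allow vertices to repeat. By Lemma~\ref{lem:early}(2) and induction, $\gamma_j$ is early at $3+2j$, and for $j \geq 1$ it is not late at $3+2j$. But $3 + 2r = n-3$, and $\gamma_r$ is late at $n-3$. So there is no such path.

For the second statement, recall that $n \geq 10$. By Lemma~\ref{lem:early}(1) and its mirror image, a left meridian $\gamma$ is early at $4$ and a right meridian $\delta$ is late at $6$. Applying the same statements once more gives $\tw_{y_5}(\gamma^5) \geq e(y_5) - 3B$ and $\tw_{y_5}(\delta^5) \leq 2B$. Hence $d_{y_5}(\gamma^5,\delta^5) \geq e(y_5) - 5B$, and Lemma~\ref{lem:annular}(1) completes the proof.
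\end{proof}

\section{Meridians of an arbitrary handlebody}
\label{sect:meridians}

The handlebody $V$ is altered by the large twists in the other bands, and we will not try to describe it. Instead, we show that for any handlebody at all, three columns of randomly chosen twists make every meridian early. The first step is a version of Whitehead's argument about minimal disk systems. A disk system is \textit{complete} if it consists of $g$ disjoint disks that cut the handlebody into a ball.

\begin{Lem}
\label{lem:wave}
Let $H$ be a handlebody and $A$ a pants decomposition of $\partial H$ that contains no meridian. Then $H$ has a complete disk system $\mathcal{E}$ such that $\partial\mathcal{E}$ crosses every curve of $A$, and every meridian $\gamma$ crosses some $a \in A$ with $d_a(\gamma,\partial\mathcal{E}) \leq \kappa$.
\end{Lem}

\begin{proof}
Choose $\mathcal{E}$ to meet $A$ in as few points as possible. Every curve of $A$ crosses $\partial\mathcal{E}$, since a curve that misses $\mathcal{E}$ is a meridian. Every meridian crosses $A$, since a curve that misses $A$ belongs to $A$. Thus the conclusion holds if $\gamma$ is disjoint from $\mathcal{E}$.

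Otherwise, put all the curves in minimal position and let $P$ be the planar surface obtained by cutting along $\partial\mathcal{E}$. An outermost arc in a disk bounded by $\gamma$ gives a subarc $\omega \subset \gamma$ that is essential in $P$ and has both ends on the same copy of $\partial E$, for some $E \in \mathcal{E}$.

Assume the conclusion fails. Then by Lemma~\ref{lem:annular}(4), each arc of $A$ in $P$ is either disjoint from $\gamma$ or isotopic to an arc of $\gamma$. So we can isotope $\omega$ in $P$ to miss $A$. Joining $\omega$ to the two arcs into which it cuts $\partial E$ gives two meridians that together meet $A$ as many times as $\partial E$ does. One of them separates the two copies of $\partial E$ in $P$, so it bounds a disk that can replace $E$ in a complete system. The other meets $A$, as every meridian does. The new system therefore meets $A$ fewer times than $\mathcal{E}$, a contradiction.
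\end{proof}

\begin{Lem}
\label{lem:random}
There is a constant $C$, depending only on $M_0$ and the band, with the following property. Suppose that the coefficients are chosen independently and uniformly from finite intervals of integers greater than $7B$, each with at least $1/\epsilon$ elements. Then they are good for the band with probability at least $1 - C\epsilon$.
\end{Lem}

\begin{proof}
By symmetry, it suffices to treat the left meridians. Fix the coefficients outside the band, so that $V$ is fixed. The exponents of $\phi_1$, $\phi_2$ and $\phi_3$ are independent, and each takes any given value with probability at most $\epsilon$. Let $H = \phi_2\phi_1(V)$ be the handlebody whose meridians are the curves $\gamma^2$ for left meridians $\gamma$.

First, we claim that a given non-separating curve $b$ is a meridian of $H$ with probability at most $2\epsilon$. Let $v \neq 0$ be its homology class and let $\Lambda$ be the kernel of $H_1(\Sigma;\mathbf{Q}) \to H_1(V;\mathbf{Q})$, on which the intersection form vanishes. If $b$ is a meridian of $H$ then $\phi_1^{-1}\phi_2^{-1}(v) \in \Lambda$. This is a system of polynomial equations of degree at most two in the exponents. By Lemma~\ref{lem:columns}(2), some $a \in A_1 \cup A_2$ has non-zero algebraic intersection with $v$. If the equations held identically then, setting all exponents but that of $a$ equal to zero, we would find that both $v$ and $[a]$ lie in $\Lambda$. This is impossible, so one of the polynomials is non-zero. By the Schwartz-Zippel lemma~\cite{Schwartz}, it vanishes with probability at most $2\epsilon$.

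Next let $t \in A_3$ be separating, and let $Y$ be the four-holed sphere containing $t$ and $y_2$ given by Lemma~\ref{lem:columns}(3). Fix all the exponents except $e(y_2)$, and let $H'$ be the handlebody obtained with $e(y_2) = 0$. Suppose that $t$ is a meridian of $H$ for two values of $e(y_2)$. Then $Y$ contains two distinct meridians of $H'$, namely the images of $t$ under two powers of the twist about $y_2$. These curves cross. An outermost arc of intersection between their disks gives an essential arc in one of the pairs of pants into which one curve cuts $Y$, with both ends on that curve. Surgery along this arc shows that a boundary curve of $Y$ is a meridian of $H'$. It is disjoint from $y_2$, so it is a meridian of $H$ for every value of $e(y_2)$. Combining this with the first claim, applied to the four boundary curves, we see that $t$ is a meridian of $H$ with probability at most $9\epsilon$.

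Thus with probability at least $1 - 9(3g-3)\epsilon$, no curve of $A_3$ is a meridian of $H$. Fix such an $H$, and let $\mathcal{E}$ be the disk system given by Lemma~\ref{lem:wave} for $A = A_3$. For each $a \in A_3$, Lemma~\ref{lem:annular}(2) implies that the inequality $\tw_a(\phi_3(\partial\mathcal{E})) \leq 4B$ confines $e(a)$ to an interval of length $9B$, whatever the other exponents of $\phi_3$ may be. So with probability at least $1 - (3g-3)(9B+1)\epsilon$, we have $\tw_a(\phi_3(\partial\mathcal{E})) > 4B$ for all $a \in A_3$. In this case, for any left meridian $\gamma$, the curve $\gamma^3$ crosses some $a \in A_3$ with $d_a(\gamma^3,\phi_3(\partial\mathcal{E})) \leq \kappa$. It is therefore wound about $a$, and $\gamma$ is early at $3$.
\end{proof}

\section{Flat surfaces}
\label{sect:flat}

We now turn to incompressible surfaces. Our normal form is assembled from pairs of pants and annuli, like the surfaces in~\cite{Agol} and~\cite{Johnson}, and we take its name from the latter.

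Mark finitely many points on the edges of $\Gamma$, away from the crossings. Each marked point is adjacent to three sheets. In every sheet, choose a family of disjoint arcs and loops such that each adjacent marked point is an end of exactly one arc, and all other ends lie on $\partial D$. The pairs of pants over short arcs across the marked points, together with the annuli, tori and disks over the chosen arcs and loops, form a closed surface in $M$.

\begin{Def}
A surface of this form is \textit{flat}. Its \textit{weight} is the number of marked points.
\end{Def}

The two sheets of an even region may contain different arcs. An isotopy of the arcs within the sheets, possibly across the points $x_R$, induces an isotopy of the surface in $M$. We also speak of flat surfaces over a disk in $D$, where arcs may end on the boundary of the disk.

\begin{Lem}
\label{lem:block}
Let $Q \subset \operatorname{int} D$ be a disk that misses the points $x_R$ and meets $\Gamma$ in two arcs that cross once. Let $G$ be an incompressible surface in $Z = \pi^{-1}(Q)$, with no sphere or disk components, whose boundary is a union of fibers. Then $G$ is isotopic relative to its boundary to a flat surface.
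\end{Lem}

\begin{proof}
Write $Q = [0,1] \times [0,1]$, with the left and right sides in the two even regions and with every horizontal segment meeting each of the two arcs once. Over $Q$, the link $K$ is a two-strand braid in an annulus. So $Z = Y \times [0,1]$, where $Y$ is a four-holed sphere whose boundary consists of fibers in the four even sheets. The odd fibers at the bottom and top of $Z$ determine curves $s$ and $s'$ in $Y$. Their images in the annulus put the two branch points on opposite sides, in the two opposite ways, so $s$ and $s'$ cross. By moving the corners of $Q$, we may assume that the even fibers in $\partial G$ lie in $\partial Y \times [0,1]$. The rest of $\partial G$ consists of copies of $s \times \{0\}$ and $s' \times \{1\}$.

Suppose there are copies of $s' \times \{1\}$. Position $s$ to miss the bottom boundary of $G$ and to meet the copies of $s'$ minimally. Then $G$ meets the annulus $s \times [0,1]$ in loops and at least one arc, and every arc has both ends at the top. After we remove trivial loops, an outermost arc cuts off a disk whose interior misses $G$ and which meets $Y \times \{1\}$ in an arc $\alpha$.

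If $\alpha$ runs between adjacent copies of $s'$ then, because $G$ is incompressible and $Z$ is irreducible, these copies cobound a boundary parallel annulus in $G$. Otherwise, $\alpha$ is an essential arc in one of the two pairs of pants cut from $Y \times \{1\}$ by the copies of $s'$. Pushing $G$ along the disk then creates a pair of pants in a collar of $Y \times \{1\}$, with one boundary loop at the top and two legs running down to loops parallel to $\partial Y$. In both cases, $G$ can be made flat in a collar of the top, so that the part of $G$ below the collar satisfies the hypotheses and has fewer copies of $s'$ in its boundary. We repeat this until there are none, and then do the same at the bottom.

We are left with an incompressible surface whose boundary lies in $\partial Y \times [0,1]$. By Waldhausen's classification of incompressible surfaces in a product~\cite[Proposition 3.1 and Corollary 3.2]{Waldhausen}, it is isotopic to a union of boundary parallel annuli and copies of $Y \times \{t\}$. Such a union can be made flat.
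\end{proof}

\begin{Lem}
\label{lem:flat}
If $M$ is irreducible then every closed incompressible surface $F$ in $M$ that misses $L$ is isotopic to a flat surface.
\end{Lem}

\begin{proof}
The preimage $U$ of a thin collar of $\partial D$ is a pair of solid tori, whose meridian disks lie over radial arcs. Among the surfaces isotopic to $F$ that miss $L$ and meet $U$ in such disks, choose one with the fewest disks. Let $X$ be the complement of $U$ and a thin fibered neighborhood of $L$. Then $F \cap X$ is incompressible in $X$. For a compressing disk would have the same boundary as a disk in $F$ that meets $U$, and exchanging the two would give an isotopic surface with fewer disks in $U$. The circle coordinate of $D \times S^1$ defines a map $X \to S^1$ with non-zero degree on every fiber, so the fibers are essential in $X$.

For each edge of $\Gamma$, draw a dual arc that joins the points $x_R$ on its two sides, or joins $x_R$ to $\partial D$ if one side is the outer region. Choose these arcs to have disjoint interiors and to miss the radial arcs under $F \cap U$. The preimage of each dual arc meets $X$ in a pair of pants. Remove the trivial loops in which $F$ meets these pairs of pants. The remaining loops are boundary parallel, so we can make them fibers. Now $F$ is flat over a regular neighborhood of the union of $\partial D$ and the dual arcs.

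The complement of this neighborhood consists of one disk $Q$ for each crossing. Since $F \cap X$ is incompressible and the fibers are essential in $X$, the surface $F \cap \pi^{-1}(Q)$ is incompressible and has no sphere or disk components. Lemma~\ref{lem:block} makes it flat.
\end{proof}

There is one more way to isotope a flat surface. Suppose two marked points lie on consecutive edges at a crossing. Suppose also that in every sheet of the region between these edges, the points are joined by an arc that cuts off the corner, with no other arcs inside. Then near the crossing, the surface contains the full preimage of an arc that meets each of the two strands once. The preimage of a neighborhood of the crossing is a product with this as a level, so we can push the arc over the crossing. We call this a \textit{slide}. It moves the two marked points to the opposite edges, and preserves both the isotopy class and the weight.

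\section{Incompressible surfaces}
\label{sect:incompressible}

For the next three Lemmas, assume that $M$ is irreducible and that $F$ is a flat incompressible surface of least weight among the flat surfaces isotopic to it. Any surface obtained from $F$ by slides is another such surface. An arc of $F$ in a sheet is \textit{returning} if it is parallel into an edge.

\begin{Lem}
\label{lem:returning}
The surface $F$ has positive weight and has no loops and no returning arcs. Each arc in an outer sheet runs from a marked point to $\partial D$.
\end{Lem}

\begin{proof}
A loop, or an arc with both ends on $\partial D$, would give all of $F$. Then $F$ would be a sphere or would bound a solid torus. So there are no such components, and the weight is positive.

An innermost returning arc joins two consecutive marked points. The corresponding pairs of pants cobound a product $P \times [0,1]$, and $F$ joins them along one boundary component of $P$. Let $\alpha \subset P$ be an essential arc with both ends on that component, and compress $F$ along the disk $\alpha \times [0,1]$. The result is the flat surface obtained by deleting the two marked points and joining their arcs in the other two sheets. Since $F$ is incompressible and $M$ is irreducible, one component of this surface is a sphere and the other is isotopic to $F$. This contradicts the minimality of the weight.

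If an arc in an outer sheet joins two marked points then some such arc can be connected to $\partial D$ by a path in the sheet that otherwise misses $F$. Compress $F$ along the disk over this path. Again we get a flat surface made of a sphere and a surface isotopic to $F$. Both components have positive weight, so the second has lower weight than $F$.
\end{proof}

\begin{Lem}
\label{lem:symmetric}
The surface $F$ is isotopic, through flat surfaces with the same marked points, to $\pi^{-1}(\tau)$ for a loop or properly embedded arc $\tau \subset D$.
\end{Lem}

\begin{proof}
We must show that the two sheets of each even region contain the same arcs, up to isotopy. For the outer region this follows from Lemma~\ref{lem:returning}. By Lemma~\ref{lem:even}, the other even regions are squares in columns.

In a square, each arc either cuts off a corner or joins opposite sides, and only one pair of opposite sides can be joined. The numbers of marked points on the four sides thus determine the number of arcs that join opposite sides. They also determine the sum of the numbers of arcs at any two adjacent corners. So if the two sheets of a square differ then they have different numbers of arcs at every corner. In particular, every corner is cut off by an arc in at least one sheet.

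Suppose some column contains a square whose sheets differ. Draw the column with its cap at the top, and let $S$ be the highest such square. Above $S$ the sheets agree, so over this part of the column $F$ is the preimage of a family of disjoint arcs. There are no returning arcs, so each of them moves monotonically through the rungs that it crosses. The top rung of $S$ has at least one marked point. Follow the arc from the leftmost one upward. It ends on the left side of the column, on the edge containing the cap, or on the right side. In the last case, the arc from the rightmost marked point also ends on the right side. So after reflecting if necessary, we have an arc $\omega$ that starts at the leftmost point on the top rung of $S$ and ends on the left side, which we take to include the cap.

Any arc between $\omega$ and the left side has both ends on the left side. If there are such arcs, take an innermost one. In the highest region that it meets, it cuts off the lower left corner in every sheet, so we can slide its upper end down past a rung. Repeating this brings both ends onto one edge and creates a returning arc, contrary to Lemma~\ref{lem:returning}.

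Hence there are no arcs between $\omega$ and the left side. In the same way, we can now slide the upper end of $\omega$ down, one rung at a time, until it lies on the left side of $S$. Before the last slide, one sheet of $S$ had an arc from the left side of $S$ to the leftmost point on the top rung. The last slide turns this into a returning arc. This contradiction shows that the sheets agree everywhere. Since $F$ is connected, so is $\tau$.
\end{proof}

\begin{Lem}
\label{lem:nosurface}
There is no such surface $F$.
\end{Lem}

\begin{proof}
Write $F = \pi^{-1}(\tau)$. Pushing $\tau$ over a crossing along an empty triangle is a slide. By Lemma~\ref{lem:returning}, no sequence of such moves can create an empty bigon between $\tau$ and an edge. The same Lemma shows that $\tau$ meets $\Gamma$, and that it meets the outer region only in its end arcs. So we may assume that $\tau$ misses the caps, and that it either lies in $D_0$ or leaves $D_0$ only along two end arcs that pass between caps.

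First suppose that $\tau$ meets some chord twice, as it must if it is a loop. Choose a bigon between $\tau$ and a chord $\ell$ that contains no other bigon between $\tau$ and a chord. Its interior misses $\tau$, and each chord passing through it runs from $\tau$ to $\ell$. By Lemma~\ref{lem:triangle}, we can push $\tau$ over the crossings inside it. The remaining chord segments in the bigon are disjoint, and the one nearest a corner cuts off an empty triangle. We can remove these segments one at a time, leaving an empty bigon, which is a contradiction.

So $\tau$ is an arc that meets each chord at most once. Suppose that one side of $\tau$ contains no whole chord. By Lemma~\ref{lem:triangle}, we can remove all the crossings from that side, leaving a non-empty family of disjoint segments from $\tau$ to $\partial D_0$. Two of these are joined by a cap, and again we have an empty bigon.

Thus both sides contain whole chords. Chords on opposite sides of $\tau$ are disjoint, so all the chords that miss $\tau$ belong to one band. Let $\ell$ be the nearest of them on one side, let $\ell'$ be the next chord of the band in the direction of $\tau$, and let $\Delta$ be the part of $D_0$ between $\tau$ and $\ell$. Every other chord that meets $\Delta$ does so in a segment from $\tau$ to $\ell$ or to $\partial D_0$. Use Lemma~\ref{lem:triangle} to make these segments disjoint.

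Consider either of the two arcs of $\partial D_0$ in $\partial \Delta$. Starting from $\tau$, the first chord end on this arc is capped to the next one. So if two segments end on the arc, we get an empty bigon. Otherwise, a segment ends on the arc exactly when it belongs to $\ell'$ and is capped to $\ell$ there. This happens at exactly one of the two ends of $\ell$. It follows that $\tau$ is isotopic to the arc $\sigma_c$ of the column between $\ell$ and $\ell'$. By Lemma~\ref{lem:heegaard}, $F$ is then a Heegaard surface, which is compressible.
\end{proof}

To apply this, we need to move incompressible surfaces off $L$. Hatcher~\cite{Hatcher} proved that if the boundary of a compact, orientable, irreducible three-manifold is a single torus then only finitely many slopes bound incompressible, boundary incompressible surfaces. We use the following consequence.

\begin{Lem}
\label{lem:hatcher}
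Let $X$ be a compact, orientable three-manifold bounded by tori, and let $T$ be one of these tori. Only finitely many slopes on $T$ are boundary slopes of connected, two-sided, incompressible surfaces of positive genus whose boundary lies in $T$.
\end{Lem}

\begin{proof}
Such a surface can be surgered off the spheres of a prime decomposition without changing its boundary. So we may replace $X$ by the irreducible summand that contains $T$. A solid torus contains no such surface, so we may assume that $\partial X$ is incompressible. Glue a trefoil exterior to each boundary torus other than $T$. The result is irreducible and the surface is still incompressible. It is not an annulus, so it is also boundary incompressible, and Hatcher's theorem applies.
\end{proof}

Order the components of $L$ as $\lambda_1,\ldots,\lambda_r$. Let $X_j$ be the manifold obtained from $M_0$ by doing the surgery on $\lambda_1,\ldots,\lambda_{j-1}$ and drilling out $\lambda_j,\ldots,\lambda_r$. Call $q(\lambda_j)$ \textit{exceptional} if its slope is one of those in Lemma~\ref{lem:hatcher}, for $X_j$ and the torus around $\lambda_j$. Once the earlier coefficients are chosen, there are finitely many exceptional values.

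\begin{Coro}
\label{coro:nonhaken}
If $M$ is irreducible and no coefficient is exceptional then $M$ is non-Haken.
\end{Coro}

\begin{proof}
Suppose $F \subset M$ is incompressible and misses $\lambda_{j+1},\ldots,\lambda_r$, a condition that is vacuous for $j = r$. Among isotopic surfaces that miss these components, choose $F$ to meet $\lambda_j$ transversely in the fewest points. The disk exchange in the proof of Lemma~\ref{lem:flat} shows that $F \cap X_j$ is incompressible in $X_j$. As $q(\lambda_j)$ is not exceptional, $F$ must miss $\lambda_j$. By downward induction, we can isotope $F$ off $L$. By Lemma~\ref{lem:flat}, it is then isotopic to a flat surface, and hence to one of least weight. This contradicts Lemma~\ref{lem:nosurface}.
\end{proof}

\section{Choosing the coefficients}
\label{sect:choosing}

It remains to distinguish the surfaces $\Sigma_i$, which may all have the same genus. We do this with the invariant $\iota$. The fifth column of each band has its cap at the bottom, so the square next to its bigon lies just above $\ell_0$. Let $\eta_i$ be one of the two components of $L$ over this square in the $i$th band. It represents the curve $y_5$ in $\Sigma_i$. By Corollary~\ref{coro:distance}, a large coefficient on $\eta_i$ makes $\iota(\Sigma_i)$ large. It does not have this effect on the splittings with smaller index.

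\begin{Lem}
\label{lem:bounded}
For $j < k$, there is an upper bound on $\iota(\Sigma_j)$ that does not depend on the coefficients of $\eta_{j+1},\ldots,\eta_k$.
\end{Lem}

\begin{proof}
We may assume that in each region bordering $\ell_0$ from above, the point $x_R$ is close to $\ell_0$. The components $\eta_{j+1},\ldots,\eta_k$ all lie to the right of the $j$th band. In the sweep of the right side from Lemma~\ref{lem:heegaard}, first apply Lemma~\ref{lem:triangle} to the part of $D_0$ that is right of the band and above $\ell_0$. This brings the sweeping arc to a position $\sigma$ in which it crosses $\ell_0$ and then runs just above $\ell_0$ across the bands $j+1,\ldots,k$, passing through the points $x_R$ there. The level $\pi^{-1}(\sigma)$ contains $\eta_{j+1},\ldots,\eta_k$.

Let $\delta$ be a fiber in this level over the second column of the band $j+1$. It is essential in the level, because it has three branch points on one side and at least three on the other. The region below it, across $\ell_0$, is the outer region. So $\delta$ bounds a disk to the right of the level, lying over an arc that crosses $\ell_0$ once and ends on $\partial D$. It is also disjoint from $\eta_{j+1},\ldots,\eta_k$, so it is fixed by the twists about them. Carrying $\delta$ back through the product structure, we get a right meridian of $\Sigma_j$ that does not depend on their coefficients. The left meridians do not depend on these coefficients either, so the intersection number of $\delta$ with any one left meridian gives the bound.
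\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
Take $B$ large enough to serve for all $k$ bands, let $C$ be the largest of the resulting constants in Lemma~\ref{lem:random}, and choose $\epsilon < 1/(kC)$. Order the components of $L$ as $\lambda_1,\ldots,\lambda_r$, so that the last $k$ are $\eta_1,\ldots,\eta_k$ in that order. We choose finite intervals of integers $I_1,\ldots,I_r$ one after another. Each will have at least $1/\epsilon$ elements, all greater than $7B$.

Suppose $I_1,\ldots,I_{s-1}$ have been chosen. There are finitely many ways to select the earlier coefficients from these intervals, and each makes finitely many values of $q(\lambda_s)$ exceptional. Choose $I_s$ above all these values. If $\lambda_s = \eta_i$, we impose one more condition. By Lemma~\ref{lem:bounded}, there is a number $N$ such that $\iota(\Sigma_j) \leq N$ for all $j < i$, whenever the earlier coefficients lie in their intervals and whatever the remaining coefficients are. Choose $I_s$ so high that the lower bound on $\iota(\Sigma_i)$ in Corollary~\ref{coro:distance} exceeds $N$ for all $q(\eta_i) \in I_s$.

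By Lemma~\ref{lem:random}, a random point of $I_1 \times \cdots \times I_r$ is good for all $k$ bands with probability at least $1 - kC\epsilon > 0$. Let $M$ be the manifold defined by such a point. By Lemma~\ref{lem:heegaard} and Corollary~\ref{coro:distance}, $\Sigma_i$ is a Heegaard surface of genus $\sum_{j \neq i} w_j$ and distance at least $w_i - 2 \geq 3$. So $M$ is irreducible and hyperbolic, and by Corollary~\ref{coro:nonhaken} it is non-Haken. By the choice of the last $k$ intervals,
$$\iota(\Sigma_1) < \iota(\Sigma_2) < \cdots < \iota(\Sigma_k),$$
so no homeomorphism of $M$ takes one of these surfaces to another.

Finally, we can make $\iota(\Sigma_k)$ as large as we like by raising $I_r$. A non-Haken manifold has only finitely many irreducible Heegaard splittings up to isotopy~\cite{LiFinite}, so the construction yields infinitely many manifolds.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro:genus}]
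Let $\Sigma$ and $\Sigma'$ be as in Theorem~\ref{thm:pairs}. Since $g > 2h$, we have $d(\Sigma') \geq g - 2 > 2(h-1)$. By the Scharlemann-Tomova theorem, a Heegaard surface of genus less than $h$ would be isotopic to $\Sigma'$ or to a stabilization of $\Sigma'$, which is impossible. So the manifold has Heegaard genus $h$, and $\Sigma$ is the required splitting.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Agol}
I.~Agol, \emph{Small 3-manifolds of large genus}, Geom. Dedicata \textbf{102} (2003), 53--64.

\bibitem{Behrstock}
J.~Behrstock, \emph{Asymptotic geometry of the mapping class group and Teichm\"uller space}, Geom. Topol. \textbf{10} (2006), 1523--1578.

\bibitem{BS}
J.~Berge and M.~Scharlemann, \emph{Multiple genus 2 Heegaard splittings: a missed case}, Algebr. Geom. Topol. \textbf{11} (2011), 1781--1792.

\bibitem{CT}
F.~Costantino and D.~Thurston, \emph{3-manifolds efficiently bound 4-manifolds}, J. Topol. \textbf{1} (2008), 703--745.

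\bibitem{Hartshorn}
K.~Hartshorn, \emph{Heegaard splittings of Haken manifolds have bounded distance}, Pacific J. Math. \textbf{204} (2002), 61--75.

\bibitem{Hatcher}
A.~Hatcher, \emph{On the boundary curves of incompressible surfaces}, Pacific J. Math. \textbf{99} (1982), 373--377.

\bibitem{Hempel}
J.~Hempel, \emph{3-manifolds as viewed from the curve complex}, Topology \textbf{40} (2001), 631--657.

\bibitem{Johnson}
J.~Johnson, \emph{Non-uniqueness of high distance Heegaard splittings}, arXiv:1308.4599.

\bibitem{JM}
J.~Johnson and Y.~Moriah, \emph{Bridge distance and plat projections}, arXiv:1312.7093.

\bibitem{LiFinite}
T.~Li, \emph{Heegaard surfaces and measured laminations, II: non-Haken 3-manifolds}, J. Amer. Math. Soc. \textbf{19} (2006), 625--657.

\bibitem{LiSmall}
T.~Li, \emph{Small 3-manifolds with large Heegaard distance}, arXiv:1211.3064.

\bibitem{MM}
H.~Masur and Y.~Minsky, \emph{Geometry of the complex of curves II: hierarchical structure}, Geom. Funct. Anal. \textbf{10} (2000), 902--974.

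\bibitem{Scharlemann}
M.~Scharlemann, \emph{Berge's distance 3 pairs of genus 2 Heegaard splittings}, arXiv:1002.4887.

\bibitem{ST}
M.~Scharlemann and M.~Tomova, \emph{Alternate Heegaard genus bounds distance}, Geom. Topol. \textbf{10} (2006), 593--617.

\bibitem{Schleimer}
S.~Schleimer, \emph{The disjoint curve property}, Geom. Topol. \textbf{8} (2004), 77--113.

\bibitem{Schwartz}
J.~T. Schwartz, \emph{Fast probabilistic algorithms for verification of polynomial identities}, J. Assoc. Comput. Mach. \textbf{27} (1980), 701--717.

\bibitem{Waldhausen}
F.~Waldhausen, \emph{On irreducible 3-manifolds which are sufficiently large}, Ann. of Math. (2) \textbf{87} (1968), 56--88.

\end{thebibliography}

\end{document}
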